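\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[On the holonomicity of Matlis duals]{On the holonomicity of Matlis duals of $\mathscr{D}$-modules and local cohomology modules}
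\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13N10. Secondary 13D45, 13C11.}

\begin{abstract}
Let $R=k[[x_1,\ldots,x_n]]$, where $k$ is any field, and let $M$ be any $\mathscr{D}$-module. We determine when the Matlis dual of $M$ is holonomic, and when it has finite Bass numbers. For $n\geq 2$ we prove that either $M$ is, as an $R$-module, a finite direct sum of copies of $R$ and of the injective hull of $k$, or the dual of $M$ contains a free $\mathscr{D}$-module whose rank is the cardinality of $R$. In particular, if $k$ has characteristic $0$ and $I\neq 0$, then the Matlis dual of $H^i_I(R)$ is holonomic if and only if $H^i_I(R)$ is Artinian.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $k$, an integer $n\geq 1$, and the ring $R=k[[x_1,\ldots,x_n]]$, with maximal ideal $\fm$ and fraction field $K$. We write $\D$ for the ring of $k$-linear differential operators on $R$, $E$ for the injective hull of $k$, and $M^\vee=\Hom_R(M,E)$ for the Matlis dual of $M$. The rank of an $R$-module $N$ is $\dim_K(K\otimes_RN)$, which is the Bass number $\mu^0((0),N)$. The cardinality of $R$ is denoted by $|R|$. It equals $|k|^{\aleph_0}$, so it is uncountable.

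Lyubeznik showed that the local cohomology modules $H^i_I(R)$ are holonomic $\D$-modules in characteristic $0$, and $\F$-finite modules in characteristic $p>0$ \cite{L1,L2}. In both cases it follows that their Bass numbers are finite. The Matlis dual of a $\D$-module is again a $\D$-module, and one would like to know when the dual inherits these finiteness properties. The following results are known.
\begin{itemize}
\item[a)] Hellus \cite{He} found that the dual of $H^i_{(x_1,\ldots,x_i)}(R)$ can have infinitely many associated primes and an infinite Bass number. Thus Matlis duality does not preserve holonomicity.
\item[b)] Nevertheless, Switala \cite{Sw} proved that the dual of a holonomic module has finite-dimensional de Rham cohomology.
\item[c)] Lyubeznik and Y\i ld\i r\i m \cite{LY} conjectured that $(0)$ is an associated prime of $H^i_I(R)^\vee$ whenever $I$ and $H^i_I(R)$ are non-zero. They settled the case of characteristic $p$.
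\item[d)] Mahmut\c{c}epo\u{g}lu \cite{Ma} recently settled the case of characteristic $0$. She proved that $M^\vee$ has positive rank for every non-zero $\D$-module $M$ of rank $0$. Combining this with the bound on injective dimension in \cite{SZ}, she deduced that $M^\vee$ is not holonomic if, in addition, $M$ has flat dimension at most $n-2$.
\end{itemize}

These results leave open the problem of deciding which $\D$-modules have a holonomic dual. The criterion in d) does not apply to modules of flat dimension $n-1$ or $n$, or to modules of positive rank. We solve the problem, in every characteristic and with no finiteness assumption on $M$. Apart from the obvious examples, the dual is as far from holonomic as a module can be.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $M$ be a $\D$-module. Exactly one of the following holds.
\begin{itemize}
\item[(i)] As an $R$-module, $M\cong R^a\oplus E^b\oplus K^c$ for some integers $a,b,c\geq0$, where $c=0$ if $n\geq 2$.
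\item[(ii)] $M^\vee$ contains a free $\D$-module of rank $|R|$.
\end{itemize}
\end{theorem}

So $M^\vee$ has finite Bass numbers precisely in case (i). In characteristic $0$ it is holonomic precisely in that case; see Corollary \ref{equiv}. If $H^i_I(R)$ is not Artinian and $I\neq0$, then c) and d) say that the rank of its dual is at least $1$. We find that this rank is exactly $|R|$; see Corollary \ref{lc}.

From \cite{Ma} we take the idea of building a torsion-free element of $M^\vee$ out of elements whose annihilators lie in high powers of $\fm$, by means of Chevalley's lemma. That paper uses the Baire category theorem. We use gap series instead, as in the classical constructions of transcendental numbers and functions. This allows us to control linear relations with coefficients in $\D$ among many elements at once.

Section 2 collects the facts about $\D$-modules and Matlis duals that we need. In Section 3 we construct the gap series and show when the construction applies. Section 4 contains the main theorem and its consequences.

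\section{Preliminaries}

In this section we fix notation and record three elementary lemmas. For a submodule $U$ of an $R$-module $M$ and $v\in M$, we put $(U:v)=\{g\in R: gv\in U\}$. The order of a non-zero $g\in R$ is the largest $t$ with $g\in\fm^t$. It is additive on products.

\medskip
\textbf{$\D$-modules.}
For $\alpha\in\mathbb{N}^n$, let $\partial^{[\alpha]}$ be the continuous $k$-linear operator on $R$ with $\partial^{[\alpha]}x^\mu=\binom{\mu}{\alpha}x^{\mu-\alpha}$. These operators form a basis of $\D$ as a left $R$-module. We write $\D_d$ for the free submodule spanned by those with $|\alpha|\leq d$. All $\D$-modules are left modules. In any $\D$-module we have the Leibniz rule
\begin{equation}\label{leibniz}
\partial^{[\alpha]}(gu)=\sum_{\beta+\gamma=\alpha}\partial^{[\beta]}(g)\,\partial^{[\gamma]}u\qquad(g\in R).
\end{equation}

\begin{remark}\label{facts}
Let $M$ be a $\D$-module. The following facts are standard.
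\begin{itemize}
\item[a)] If $U\subseteq M$ is a finitely generated $R$-submodule, then so is $\D_dU$, by \eqref{leibniz}. A countably generated $\D$-module is countably generated over $R$.
\item[b)] The $R$-torsion submodule of $M$ is a $\D$-submodule, and so is $\Gamma_I(M)$ for each ideal $I$. The localizations of $M$ and the modules $H^i_I(M)$ are $\D$-modules. In particular $E=H^n_\fm(R)$ is a $\D$-module.
\item[c)] If $M=\Gamma_\fm(M)$, then $M$ is an injective $R$-module \cite{L3}. Hence it is a direct sum of copies of $E$.
\item[d)] Suppose that $k$ has characteristic $0$. Holonomic modules are finitely generated over $\D$. They are stable under submodules, quotients, extensions and inverting an element of $R$. A $\D$-module which is finitely generated or Artinian over $R$ is holonomic. For $n=1$, so is every finitely generated $\D$-module of finite rank over $R$. See \cite[Chapter 3]{Bj} and \cite[Section 2]{L1}.
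\item[e)] Suppose that $k$ has characteristic $p>0$. Every $\F$-module is a $\D$-module, and every $\F$-finite module is countably generated over $R$. The modules $R$, $R_f$ and $E$ are $\F$-finite, and so are their finite direct sums. See \cite[Sections 2 and 5]{L2}.
\end{itemize}
\end{remark}

\textbf{Matlis duals.}
If $M$ is a $\D$-module, then $M^\vee$ is a $\D$-module under the rule
\begin{equation}\label{dual}
(\partial^{[\alpha]}\phi)(u)=\sum_{\beta+\gamma=\alpha}(-1)^{|\gamma|}\,\partial^{[\beta]}\big(\phi(\partial^{[\gamma]}u)\big).
\end{equation}
To see this, consider the Taylor operator $\tau=\sum_\alpha\partial^{[\alpha]}h^\alpha$ on $M[[h]]$ and on $E[[h]]$. It is invertible, and \eqref{dual} is the coefficient of $h^\alpha$ in $\tau\phi\tau^{-1}$. In characteristic $0$ this is the usual structure, given by $(\partial_i\phi)(u)=\partial_i(\phi(u))-\phi(\partial_iu)$.

\begin{remark}\label{dualfacts}
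We will use two consequences of the definition.
\begin{itemize}
\item[a)] If $\phi\in M^\vee$ vanishes on $\D_dU$, then $P\phi$ vanishes on $U$ for all $P\in\D_d$.
\item[b)] The functor $(-)^\vee$ is exact and takes $\D$-linear maps to $\D$-linear maps. Hence, if $M'$ is a $\D$-module subquotient of $M$, then $(M')^\vee$ is a subquotient of $M^\vee$. Linearly independent families lift along surjections. So if $(M')^\vee$ contains a free $\D$-module of some rank, then so does $M^\vee$.
\end{itemize}
\end{remark}

\begin{lemma}\label{faithful}
Let $M$ be a $\D$-module.
\begin{itemize}
\item[(i)] If $M\neq0$, then $\Ann_R M=0$.
\item[(ii)] If $M$ is finitely generated over $R$, then it is free over $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $gM=0$ with $g\neq0$. By \eqref{leibniz} and induction on $|\alpha|$, each $\partial^{[\alpha]}(g)$ kills $M$. One of these elements is a unit, so $M=0$.

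(ii) Let $u_1,\ldots,u_a$ be minimal generators, and suppose that $\sum g_iu_i=0$ is a non-trivial relation. Choose a monomial $x^\alpha$ of least degree that occurs in some $g_i$. Then $\partial^{[\beta]}(g_i)\in\fm$ for all $i$ whenever $|\beta|<|\alpha|$. Applying $\partial^{[\alpha]}$ to the relation gives $\sum\partial^{[\alpha]}(g_i)u_i\in\fm M$. One of these coefficients is a unit, which contradicts minimality.
\end{proof}

The next statement is Chevalley's lemma.

\begin{lemma}\label{chevalley}
Let $Z_1\supseteq Z_2\supseteq\cdots$ be submodules of a finitely generated $R$-module $F$, with intersection $Z$. For each $t$ we have $Z_l\subseteq Z+\fm^tF$ for all large $l$.
\end{lemma}

\begin{proof}
Since $R$ is complete, taking annihilators is an inclusion-reversing bijection between the submodules of $F$ and those of $F^\vee$. Hence $Z^\perp=\bigcup_lZ_l^\perp$. The submodule $(Z+\fm^tF)^\perp$ of $Z^\perp$ has finite length, so it lies in some $Z_l^\perp$.
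\end{proof}

The following observation is familiar from the study of spaces of matrices of bounded rank; see \cite{Fl}.

\begin{lemma}\label{pencil}
Let $\rho,\rho':X\to Y$ be linear maps of vector spaces over a field $L$, with $X$ finite-dimensional. If $\rank(\rho+c\rho')\leq\rank\rho$ for infinitely many $c\in L$, then $\rho'(\ker\rho)\subseteq\im\rho$.
\end{lemma}

\begin{proof}
Suppose that $e\in\ker\rho$ and $\rho'(e)\notin\im\rho$. Choose $e_1,\ldots,e_s$ whose images form a basis of $\im\rho$. The vectors
\[
(\rho+c\rho')(e_1),\ \ldots,\ (\rho+c\rho')(e_s),\ \rho'(e)
\]
are independent for $c=0$, and hence for all but finitely many $c$. If $c\neq0$, then $\rho'(e)=c^{-1}(\rho+c\rho')(e)$. So $\rank(\rho+c\rho')>s$ for all but finitely many $c$, a contradiction.
\end{proof}

\section{Preliminary lemmas}

The goal of this section is Proposition \ref{free}. The gap series construction comes first. We will apply it twice, once over $R$ and once over $\D$.

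\begin{proposition}\label{gap}
Let $S$ be either $R$ or $\D$. Put $S_d=R$ in the first case and $S_d=\D_d$ in the second. Let $M$ be an $S$-module which is countably generated over $R$, and assume the following.
\begin{itemize}
\item[(H)] For all integers $d,t\geq1$ and all finitely generated $R$-submodules $U\subseteq M$ and $N\subseteq M^\vee$, there is $\psi\in M^\vee$ such that $\psi(U)=0$ and
\[
\{P\in S_d: P\psi\in N\}\subseteq\fm^tS_d .
\]
\end{itemize}
Then $M^\vee$ contains a free $S$-module of rank $|R|$.
\end{proposition}

\begin{proof}
Write $M$ as the union of an increasing chain $V_1\subseteq V_2\subseteq\cdots$ of finitely generated $R$-submodules. We construct finitely generated $R$-submodules $U_1\subseteq U_2\subseteq\cdots$ with $V_j\subseteq U_j$, and elements $\psi_1,\psi_2,\ldots$ of $M^\vee$, with two properties.
\begin{itemize}
\item[(1)] $\psi_j$ vanishes on $S_jU_j$.
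\item[(2)] If $Q_1,\ldots,Q_j\in S_j$ and $\sum_{i\leq j}Q_i\psi_i$ vanishes on $U_{j+1}$, then $Q_j\in\fm^jS_j$.
\end{itemize}

Put $U_1=V_1$, and suppose that $U_j$ and $\psi_1,\ldots,\psi_{j-1}$ have been chosen. Let $\psi_j$ be given by (H) for
\[
d=t=j,\qquad U=S_jU_j,\qquad N=\sum_{i<j}S_j\psi_i .
\]
Then (1) holds. Let $Z_l$ be the set of tuples $(Q_1,\ldots,Q_j)$ in $F=S_j^{\oplus j}$ such that $\sum_iQ_i\psi_i$ vanishes on $V_l$. The $Z_l$ form a descending chain of $R$-submodules. Their intersection $Z$ consists of the tuples with $\sum_iQ_i\psi_i=0$. By the choice of $\psi_j$, the last coordinate of every element of $Z$ lies in $\fm^jS_j$. Lemma \ref{chevalley} gives $l\geq j+1$ with $Z_l\subseteq Z+\fm^jF$. So (2) holds with $U_{j+1}=U_j+V_l$. This completes the construction.

For a sequence $c=(c_j)_{j\geq1}$ of elements of $k$, put
\[
\phi_c=\sum_{j\geq1}c_j\psi_j .
\]
By (1), only finitely many terms are non-zero on any given element of $M$. Thus $\phi_c\in M^\vee$. Also by (1), the tail $\sum_{i>j}c_i\psi_i$ vanishes on $S_{j+1}U_{j+1}$. In view of Remark \ref{dualfacts}(a), it follows that
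\begin{equation}\label{truncate}
P\phi_c=\sum_{i\leq j}c_iP\psi_i\quad\text{on }U_{j+1},\qquad\text{for all }P\in S_j.
\end{equation}

Let $C$ be the space of all sequences, modulo those with finitely many non-zero terms. The space of all sequences has dimension $|k|^{\aleph_0}$ by the Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{Ja}. Hence $\dim_kC=|R|$. It therefore suffices to prove the following.

\medskip
\textbf{Claim.} If the sequences $c^1,\ldots,c^s$ have independent images in $C$, then $\phi_{c^1},\ldots,\phi_{c^s}$ are independent over $S$.
\medskip

Suppose that $\sum_rP_r\phi_{c^r}=0$, where $P_1,\ldots,P_s\in S_d$. Put $Q_i=\sum_rc^r_iP_r$. For $j\geq d$, formula \eqref{truncate} shows that $\sum_{i\leq j}Q_i\psi_i$ vanishes on $U_{j+1}$. By (2),
\[
Q_j\in\fm^jS_j\cap S_d=\fm^jS_d .
\]
All the $Q_j$ lie in the finite-dimensional $k$-vector space spanned by $P_1,\ldots,P_s$. This space meets $\fm^jS_d$ in $0$ for large $j$. So there is $j_0$ with $Q_j=0$ for all $j\geq j_0$. As the $c^r$ are independent in $C$, the vectors $(c^1_j,\ldots,c^s_j)$ with $j\geq j_0$ span $k^s$. Hence $P_1=\cdots=P_s=0$.
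\end{proof}

To verify (H) over $R$, we introduce a condition on an $R$-module $M$ which does not mention its dual.
\begin{itemize}
\item[$(*)$] For each finitely generated submodule $U\subseteq M$ and each $T\geq1$, there are $v\in M$ and an ideal $J$ such that $(U:v)\subseteq J\subseteq\fm^T$ and $\depth R/J\geq1$.
\end{itemize}

\begin{lemma}\label{infrank}
If $M$ is a countably generated $R$-module satisfying $(*)$, then $M^\vee$ has infinite rank.
\end{lemma}

\begin{proof}
By Proposition \ref{gap}, it is enough to check (H) for $S=R$. Let $t$, $U$ and $N$ be given. Take $v$ and $J$ as in $(*)$ with $T=nt$, and let $y\in\fm$ be a non-zero-divisor on $R/J$.

Since $N$ is finitely generated and $E$ is $\fm$-torsion, there is $s$ such that every element of $N$ kills $u=y^sv$. Put $Q=(x_1^t,\ldots,x_n^t)$. Then
\[
(U:u)\subseteq(J:y^s)=J\subseteq\fm^{nt}\subseteq Q .
\]
The ring $R/Q$ is Artinian and Gorenstein, so it embeds in $E$. We obtain a map
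\[
U+Ru\longrightarrow(U+Ru)/U\cong R/(U:u)\longrightarrow R/Q\hookrightarrow E .
\]
Extend it to $\psi\in M^\vee$. Then $\psi(U)=0$ and $\Ann_R\psi(u)=Q$. If $g\psi\in N$, then $g\psi(u)=0$, and so $g\in Q\subseteq\fm^t$.
\end{proof}

The next two lemmas supply modules that satisfy $(*)$.

\begin{lemma}\label{torsion}
Let $M$ be a countably generated $\D$-module with $\Ass_RM=\{\fp\}$, where $\fp\neq(0)$ and $\fp\neq\fm$. Then $M$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The module $M$ is $\fp$-torsion and embeds in $M_\fp$. Let $U$ and $T$ be given, and put $W=(M/U)_\fp$. Some power $\fp^e$ kills $U$. If $g\in R$ kills $W$, then $g\fp^e$ kills $M$, and Lemma \ref{faithful}(i) gives $g=0$. Thus $\Ann_RW=0$.

Now $W$ is the union of an increasing sequence of $R_\fp$-modules of finite length. By Lemma \ref{chevalley}, one of them, say $W_0$, satisfies $\Ann_RW_0\subseteq\fm^{2T}$. It is a module over $B=R_\fp/\fp^sR_\fp$ for some $s$. The Artinian local ring $B$ contains a field, so it has a coefficient field $L$. This field is infinite, since it is isomorphic to the fraction field of $R/\fp$ and $R/\fp$ is not a field.

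For $w\in W_0$, let $\rho_w:B\to W_0$ be the $L$-linear map $b\mapsto bw$. Choose $w$ so that the rank of $\rho_w$ is maximal, and put $J=\Ann_Rw$. For $w'\in W_0$ and $c\in L$ we have $\rho_w+c\rho_{w'}=\rho_{w+cw'}$. So Lemma \ref{pencil} gives $Jw'\subseteq Bw$. It follows that $J^2W_0=0$. Hence $J^2\subseteq\fm^{2T}$, and therefore $J\subseteq\fm^T$.

In particular $w\neq0$. So $J$ is $\fp$-primary and $\depth R/J\geq1$. After multiplying $w$ by a unit of $R_\fp$, we may assume that it is the image of some $v\in M$. Then $(U:v)\subseteq J$.
\end{proof}

\begin{lemma}\label{torsionfree}
Let $M$ be a torsion-free $R$-module. Assume either that $M$ has infinite rank, or that $n\geq2$ and $M$ is not finitely generated. Then $M$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $U$ and $T$ be given. If $M$ has infinite rank, choose $v\neq0$ with $Rv\cap U=0$ and take $J=0$.

So assume that $n\geq2$ and that $M$ has finite rank $r$. We may embed $M$ in $K^r$ in such a way that $U\subseteq F=R^r$. Since $R$ is factorial, $(F:v)$ is a principal ideal for each $v\in M$. It is generated by the least common denominator $g_v$ of the coordinates of $v$. For a prime element $q$, let $e_q(v)$ be the exponent of $q$ in $g_v$.

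Given $v,w\in M$, let $c$ be the product of those prime factors $q$ of $g_vg_w$ for which $e_q(v)\geq e_q(w)$. If $q$ divides $c$, then $e_q(cw)<e_q(v)$. If $q$ divides $g_vg_w$ but not $c$, then $e_q(cw)=e_q(w)>e_q(v)$. Hence $e_q(v+cw)=\max\{e_q(v),e_q(w)\}$ for every $q$. In other words, $g_{v+cw}$ is the least common multiple of $g_v$ and $g_w$.

Suppose that the orders of the elements $g_v$ are bounded, and choose $v$ for which the order is maximal. Then every $g_w$ divides $g_v$, so $M\subseteq g_v^{-1}F$. This is impossible, as $M$ is not finitely generated. So some $g_v$ lies in $\fm^T$. The ideal $J=(g_v)$ contains $(U:v)$, and $\depth R/J=n-1\geq1$.
\end{proof}

It remains to pass from independence over $R$ to independence over $\D$. The argument resembles the usual proofs of the cyclic vector theorem for differential modules.

\begin{proposition}\label{free}
Let $M$ be a countably generated $\D$-module such that $M^\vee$ has infinite rank over $R$. Then $M^\vee$ contains a free $\D$-module of rank $|R|$.
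\end{proposition}

\begin{proof}
We check (H) for $S=\D$. Let $d$, $U$ and $N$ be given. Put
\[
Z=\{\phi\in M^\vee:\phi(U)=0\},\qquad X=K\otimes_R\D_d,\qquad Y=K\otimes_R(M^\vee/N).
\]
The space $X$ is finite-dimensional over $K$, and $Y$ is infinite-dimensional. The module $M^\vee/Z\cong U^\vee$ is Artinian, so the image of $Z$ spans $Y$.

For $\psi\in Z$, let $\rho_\psi:X\to Y$ be the $K$-linear map induced by $P\mapsto P\psi$. Choose $\psi\in Z$ so that the rank of $\rho_\psi$ is maximal. We show that $\rho_\psi$ is injective. This proves (H) for every $t$, because then no non-zero $P\in\D_d$ has $P\psi\in N$.

Suppose that $\rho_\psi$ kills a non-zero operator $P=\sum_{|\alpha|\leq d}p_\alpha\partial^{[\alpha]}$ in $\D_d$. Choose $\phi\in Z$ and a $K$-linear form $\ell:Y\to K$ such that $\ell$ vanishes on $\im\rho_\psi$ and $\ell(\phi)=1$. By \eqref{leibniz}, for each $g\in R$ we have
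\[
\ell\big(P(g\phi)\big)=\sum_\beta q_\beta\,\partial^{[\beta]}(g),
\qquad\text{where}\quad
q_\beta=\sum_\gamma p_{\beta+\gamma}\,\ell(\partial^{[\gamma]}\phi).
\]
If $\beta$ has the largest degree among the indices with $p_\beta\neq0$, then $q_\beta=p_\beta$. So the $q_\beta$ are not all zero. Now take $\beta$ of least degree with $q_\beta\neq0$, and put $g=x^\beta$. Then $\ell(P(g\phi))=q_\beta\neq0$. Thus
\begin{equation}\label{outside}
\rho_{g\phi}(P)\notin\im\rho_\psi .
\end{equation}

Infinitely many elements $c\in R$ commute with all of $\D_d$. In characteristic $0$ we may take the elements of $k$. In characteristic $p$ we may take the powers of $x_1^{p^e}$, where $p^e>d$. For each such $c$ we have $\psi+cg\phi\in Z$ and
\[
\rho_\psi+c\rho_{g\phi}=\rho_{\psi+cg\phi}.
\]
By the choice of $\psi$, Lemma \ref{pencil} applies and gives $\rho_{g\phi}(P)\in\im\rho_\psi$. This contradicts \eqref{outside}. So (H) holds, and Proposition \ref{gap} finishes the proof.
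\end{proof}

\section{Main theorem}

We can now prove the dichotomy and draw its consequences.

\begin{theorem}\label{main}
Let $M$ be a $\D$-module. Exactly one of the following holds.
\begin{itemize}
\item[(i)] As an $R$-module, $M\cong R^a\oplus E^b\oplus K^c$ for some integers $a,b,c\geq0$, where $c=0$ if $n\geq2$.
\item[(ii)] $M^\vee$ contains a free $\D$-module of rank $|R|$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $R^\vee\cong E$ and $E^\vee\cong R$, and also $K^\vee\cong K$ when $n=1$. So in case (i),
\begin{equation}\label{smalldual}
M^\vee\cong E^a\oplus R^b\oplus K^c .
\end{equation}
This module has finite rank, so (i) and (ii) exclude each other.

Assume that (ii) fails. By Proposition \ref{free} and Remark \ref{dualfacts}(b), the dual of every countably generated $\D$-module subquotient $M'$ of $M$ has finite rank. By Lemma \ref{infrank}, no such $M'$ satisfies $(*)$. Put $\overline M=M/\Gamma_\fm(M)$.

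\medskip
\textbf{Claim 1.} $\Gamma_\fm(M)\cong E^b$ for some integer $b$.

By Remark \ref{facts}(c), it is enough to show that the socle of $M$ is finite-dimensional. Suppose that it is not, and let $M'$ be the $\D$-submodule generated by an infinite sequence of independent socle elements. By the same remark, $M'$ is a direct sum of infinitely many copies of $E$. So $(M')^\vee$ is an infinite product of copies of $R$. This has infinite rank, a contradiction.

\medskip
\textbf{Claim 2.} $\overline M$ is torsion-free.

Suppose that the torsion submodule of $\overline M$ is non-zero, and let $\fp$ be maximal among its associated primes. Then $\fp\neq(0)$. Also $\fp\neq\fm$, since $\Gamma_\fm(\overline M)=0$. Choose $u\in\overline M$ with annihilator $\fp$, and put $M'=\D u$. This module lies in $\Gamma_\fp(\overline M)$, so the maximality of $\fp$ gives $\Ass_RM'=\{\fp\}$. By Lemma \ref{torsion}, $M'$ satisfies $(*)$, a contradiction.

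\medskip
\textbf{Claim 3.} $\overline M$ has finite rank. If $n\geq2$, it is finitely generated over $R$.

If $\overline M$ had infinite rank, then so would some countably generated $\D$-submodule. If $\overline M$ were not finitely generated over $R$, it would contain a strictly increasing sequence of finitely generated $R$-submodules. As $R$ is Noetherian, the $\D$-submodule generated by their union would not be finitely generated over $R$. In the first case, and in the second case when $n\geq2$, Lemma \ref{torsionfree} gives a countably generated $\D$-submodule satisfying $(*)$. This is again a contradiction.

\medskip
Since $E$ is injective, Claim 1 gives $M\cong E^b\oplus\overline M$ as $R$-modules. If $n\geq2$, then $\overline M$ is free of finite rank, by Claim 3 and Lemma \ref{faithful}(ii). If $n=1$, then $\overline M$ is a torsion-free module of finite rank over a complete discrete valuation ring. Such a module is a direct sum of modules of rank one \cite[Theorem 20]{Ka}, and each of these is isomorphic to $R$ or to $K$. So (i) holds.
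\end{proof}

\begin{corollary}\label{equiv}
For a $\D$-module $M$, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is as in Theorem \ref{main}(i).
\item[(b)] All the Bass numbers of $M^\vee$ are finite.
\item[(c)] $M^\vee$ has finite rank over $R$.
\item[(d)] $M^\vee$ is generated over $\D$ by fewer than $|R|$ elements.
\end{itemize}
In characteristic $0$, they are also equivalent to
\begin{itemize}
\item[(e)] $M^\vee$ is holonomic.
\end{itemize}
In characteristic $p>0$, they are also equivalent to
\begin{itemize}
\item[(f)] $M^\vee$ is isomorphic, as an $R$-module, to an $\F$-finite module.
\end{itemize}
\end{corollary}

\begin{proof}
Each of (b)--(f) forces the rank of $M^\vee$ to be less than $|R|$. For (d), (e) and (f), this uses Remark \ref{facts} and the fact that $|R|$ is uncountable. So each of them implies (a), by Theorem \ref{main}.

Conversely, assume (a). When $n=1$ we have $K=R_{x_1}$. Hence (b), (c), (d) and (f) follow from \eqref{smalldual}. For (e), put $N=M^\vee/\Gamma_\fm(M^\vee)$. The module $\Gamma_\fm(M^\vee)$ is Artinian, so by Remark \ref{facts}(d) it suffices to show that $N$ is holonomic. If $n\geq2$, then $N$ is finitely generated over $R$, and we are done. If $n=1$, choose a finitely generated $\D$-submodule $N_0\subseteq N$ of the same rank as $N$. Then $N_0$ is holonomic and $N\subseteq(N_0)_{x_1}$. So $N$ is holonomic.
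\end{proof}

For local cohomology, the dichotomy takes the following form.

\begin{corollary}\label{lc}
Let $A$ be a regular local ring of positive dimension which contains a field, and identify its completion with $R$. Let $I$ be a non-zero ideal of $A$. Put $H=H^i_I(A)$ and $H^\vee=\Hom_A(H,E)$.
\begin{itemize}
\item[(i)] If $H$ is Artinian, then $H^\vee$ is a free $R$-module of finite rank.
\item[(ii)] If $H$ is not Artinian, then $H^\vee$ contains a free $\D$-module of rank $|R|$, and its rank over $R$ is exactly $|R|$.
\end{itemize}
In characteristic $0$, the module $H^\vee$ is holonomic if and only if $H$ is Artinian.
\end{corollary}

\begin{proof}
Put $M=H\otimes_AR\cong H^i_{IR}(R)$. This is a countably generated $\D$-module, and $H^\vee\cong M^\vee$. If $H$ is Artinian, then so is $M\cong H$. In that case $M\cong E^b$ by Remark \ref{facts}(c), which proves (i).

Suppose that $H$ is not Artinian. By faithful flatness, neither is $M$. Since $M$ is a torsion module, it is then not as in Theorem \ref{main}(i). So $M^\vee$ contains a free $\D$-module of rank $|R|$. On the other hand, $M$ is countably generated over $R$, so $|M^\vee|\leq|E|^{\aleph_0}=|R|$. This proves (ii). The last assertion follows from Corollary \ref{equiv}.
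\end{proof}

\begin{example}\label{example}
Let $R=k[[x,y,z,w]]$ and $I=(x,y)\cap(z,w)$. The Mayer--Vietoris sequence gives
\[
H^3_I(R)\cong E,\qquad H^2_I(R)\cong H^2_{(x,y)}(R)\oplus H^2_{(z,w)}(R).
\]
So both cases of Corollary \ref{lc} occur for the same ideal.

For an example of positive rank, let $n\geq2$ and $0\neq f\in\fm$. The module $R_f$ is torsion-free and is not finitely generated over $R$. Hence $(R_f)^\vee$ contains a free $\D$-module of rank $|R|$.
\end{example}

\begin{remark}
We end with four comments on Theorem \ref{main}.
\begin{itemize}
\item[a)] By \eqref{smalldual}, the dual of a $\D$-module $M$ has rank $0$ if and only if $M$ is finitely generated over $R$. This contains the results of \cite{LY} and \cite{Ma} recalled in the introduction, with one proof for all characteristics.
\item[b)] In case (ii), every $\D$-module with at most $|R|$ generators is a subquotient of $M^\vee$. In particular every simple $\D$-module is one, whether or not it is holonomic.
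\item[c)] The theorem also applies to the Bass numbers of $M^\vee$ at each prime $\fp\neq\fm$ for which $R/\fp$ is regular. Choose coordinates with $\fp=(x_1,\ldots,x_r)$. The Koszul complex shows that $\Tor^R_i(R/\fp,M)$ is a $\D$-module over $R/\fp$, and its Matlis dual is $\Ext^i_R(R/\fp,M^\vee)$. Hence $\mu^i(\fp,M^\vee)$ is finite if this Tor module is as in (i) over $R/\fp$, and is at least $|R|$ otherwise.
\item[d)] The assumption that the ring contains a field cannot be dropped from Corollary \ref{lc}. In mixed characteristic, a non-zero local cohomology module of a regular local ring can have a non-zero annihilator \cite{DSZ}, and then its dual has rank $0$.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bj}
J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, Amsterdam, 1979.

\bibitem{DSZ}
R. Datta, N. Switala and W. Zhang, \emph{Annihilators of $D$-modules in mixed characteristic}, Math. Res. Lett. \textbf{30} (2023), 721--732.

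\bibitem{Fl}
H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{He}
M. Hellus, \emph{Local cohomology and Matlis duality}, Habilitationsschrift, Universit\"at Leipzig, 2007.

\bibitem{Ja}
N. Jacobson, \emph{Lectures in Abstract Algebra II: Linear Algebra}, Van Nostrand, New York, 1953.

\bibitem{Ka}
I. Kaplansky, \emph{Infinite Abelian Groups}, revised edition, University of Michigan Press, Ann Arbor, 1969.

\bibitem{L1}
G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

\bibitem{L2}
G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem{L3}
G. Lyubeznik, \emph{Injective dimension of $D$-modules: a characteristic-free approach}, J. Pure Appl. Algebra \textbf{149} (2000), 205--212.

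\bibitem{LY}
G. Lyubeznik and T. Y\i ld\i r\i m, \emph{On the Matlis duals of local cohomology modules}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3715--3720.

\bibitem{Ma}
T. Mahmut\c{c}epo\u{g}lu, \emph{On the Matlis duals of $\mathcal{D}$-modules in characteristic zero}, preprint (2026), arXiv:2611.21166.

\bibitem{Sw}
N. Switala, \emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compos. Math. \textbf{153} (2017), 2075--2146.

\bibitem{SZ}
N. Switala and W. Zhang, \emph{A dichotomy for the injective dimension of $F$-finite $F$-modules and holonomic $D$-modules}, Comm. Algebra \textbf{47} (2019).

\end{thebibliography}

\end{document}
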